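\documentclass[10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}
\title{A Super-Cubic Lower Bound on the Termination Time of\\ Multi-Dimensional Hegselmann-Krause Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Hegselmann-Krause dynamics with $n$ agents in Euclidean space can take $n^{3+c}$ steps to terminate, where $c>0$ is an absolute constant. The best lower bound in the literature is $\Omega(n^2)$. The scalar dynamics terminates in $O(n^3)$ steps, so the worst case in high dimension is polynomially slower than the worst case on the line.
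\end{abstract}

\section{Introduction}\label{sec:intro}
In a bounded-confidence model, each agent repeatedly averages the opinions that are close to its own. The standard example is the Hegselmann-Krause dynamics \cite{HK}, which also serves as a rendezvous rule for robots \cite{Bullo}. It always terminates, and the basic quantitative question is how long this can take.

For scalar opinions, an $O(n^3)$ bound was proved by Mohajer and Touri \cite{MT} and by Bhattacharyya, Braverman, Chazelle and Nguyen \cite{BBCN}. The former paper closes by asking about higher dimensions. The latter gives a polynomial bound there, which was improved to $O(n^8)$ in \cite{EB} and to $O(n^4)$ by Martinsson \cite{Mar}. From below, a regular polygon \cite{BBCN} and the scalar dumbbell of Wedin and Hegarty \cite{WH} need $\Omega(n^2)$ steps. See \cite{HKLS} for a recent account. These results leave open whether the dimension matters at all, and in particular whether the cubic bound holds in every dimension. We prove that it does not.

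Our starting point is the mechanism of \cite{WH}: a thin rope of agents pulls a cluster of $\Theta(n)$ agents at speed about $n^{-2}$. Pulling over a distance $n$ accounts for only $n^3$ steps. To gain a further factor, we pass the same pull through a lattice of smaller clusters, one cell at a time. This takes three ingredients. First, we show that agents waiting in extra dimensions can act as external controllers, which build and remove ropes. Second, a rope stays attached only while its tension is constant to relative precision about $1/n$, so we design networks in which the first $k$ derivatives of all the critical tensions vanish. Third, the total length of rope needed is much larger than $n$, so we build a device that reuses ropes.

The controllers resemble the strategic agents of \cite{Kurz}, except that ours obey the ordinary update rule. They rely on the fact, noted in \cite{BBCN}, that isolated agents can be reconnected in higher dimensions. The device that reuses ropes is driven by the mean-shift iteration \cite{FH}.

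Section~\ref{sec:problem} states the result, Section~\ref{sec:constr} proves it, and Section~\ref{sec:conclusion} lists what remains open.

\section{Problem Statement}\label{sec:problem}
Agent $i\in[n]=\{1,\dots,n\}$ holds an opinion $x_i(t)\in\R^p$ at time $t$, and
\[
x_i(t+1)=\frac1{|\cN_i(t)|}\sum_{j\in\cN_i(t)}x_j(t),\qquad \cN_i(t)=\{j\in[n]:\|x_j(t)-x_i(t)\|\le\epsilon\},
\]
where the norm is Euclidean. By scaling we take $\epsilon=1$. The termination time is the first time after which no opinion changes. Let $T_p(n)$ be its maximum over all initial profiles in $\R^p$. Opinions stay in the affine span of the initial profile, so $T_p(n)\le T_{n-1}(n)$ for every $p$.

\begin{theorem}\label{thm}
There is an absolute constant $c>0$ such that, for all sufficiently large $n$,
\[
T_{n-1}(n)\ge n^{3+c}.
\]
\end{theorem}

\section{The Construction}\label{sec:constr}
We first fix notation and recall two standard facts. Neighbors are said to \emph{see} each other. A \emph{cluster of weight $w$} consists of $w$ agents with a common opinion. It is \emph{isolated} if it sees no other agent. If cluster $i$ sees total weight $D_i$, its own included, then
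\[
w_iD_i\big(x_i(t+1)-x_i(t)\big)=\sum_{j\text{ seen by }i}w_iw_j\big(x_j(t)-x_i(t)\big).
\]
We read each term on the right as the \emph{force} along an edge of \emph{conductance} $w_iw_j$. Its norm is the \emph{tension} of the edge.

\begin{itemize}
\item[(F1)] While the neighbor sets are fixed, the update is a stochastic matrix. Hence neither the largest step nor the largest deviation between two trajectories increases.
\item[(F2)] Take a connected network in which some vertices, the terminals, are fixed. In equilibrium, each other vertex is at the average of the terminals under the absorption probabilities of the associated random walk. These probabilities are ratios of polynomials in the conductances with nonnegative coefficients. Suppose instead that the net forces at the non-terminals have total norm $\xi$. Then each edge force is within $\xi$ of its equilibrium value, and each position is within $\xi R$ of its equilibrium value, where $R$ is the largest resistance from a vertex to the terminals. See \cite{DS} for background.
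\end{itemize}

Let $k$ be a large power of two. Choose $d=O(\log k)$, $d\ge20$, so that $\R^{d-10}$ contains $16k$ unit vectors whose pairwise inner products are less than $1/100$ in absolute value (random vectors will do). Put
\[
W=\lceil n^{2/k}\rceil,\qquad F=W^2,\qquad G=W^{100},\qquad L=G^{1100d},\qquad K=L^{20}.
\]
Since $d^2/k\to0$, we can fix $k$ so that, for all large $n$,
\begin{equation}\label{eq:small}
K^{4d}\le n^{1/100}.
\end{equation}
From now on $n\to\infty$, and constants may depend on $k$. Let $\mu_1$ be a sufficiently large constant multiple of $W$, and let $\mu=10^6\mu_1$.

\subsection{Dynamics with Controllers}\label{sec:control}
We describe the trajectory in a Euclidean space $H$ with the help of external controls, and pay for them with extra agents.

\begin{defi}
A \emph{controller} lives during an interval of time. It has a center $q(t)\in H$ that moves at most $1/100$ per step. At each step it is either off, or on with a radius $\rho(t)\le1/100$. When it is on, every agent within distance $\rho(t)$ of $q(t)$ counts $2\mu$ extra neighbors at $q(t)$. The agents so affected must have total weight at most $10^{-5}\mu$.

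A controller can be born at time $t_0$ only at a \emph{fresh} point, meaning a point that is occupied at time $t_0$ and was never occupied before. Its center stays there until $t_0+2$. It is on with radius $0$ at $t_0$, on with a radius that we do not choose at $t_0+1$, and off at $t_0+2$ and $t_0+3$.
\end{defi}

\begin{lemma}\label{lm:control}
Any finite trajectory of a system with controllers is reproduced by the same agents inside an ordinary Hegselmann-Krause system, which has $O(W)$ additional agents for each step in the life of each controller.
\end{lemma}

\begin{proof}
Consider one controller, and shift time so that it lives during $[0,t_1]$. Take orthonormal vectors $g,e_t,f_t$ orthogonal to $H$ and to the vectors of all other controllers. For $t\ge1$ set
\[
A_t=q(t)+h_tg+\sqrt{0.12}\,(e_t+e_{t+1}+e_{t+2}),\qquad B_t=2A_{t+1}-A_t,\qquad C_t=A_t+f_t .
\]
Here $h_t=\sqrt{0.64-\rho(t)^2}$ when the controller is on, $h_2=h_1+0.1$, $h_3=0.85$, and $h_t=0.81$ at the other times. A cluster at $A_t$ then sees exactly those agents of $H$ that the controller affects at time $t$.

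Let $w$ be the weight at $q(0)$ at time $0$. Define $\rho(1)$ by $\|A_1-q(0)\|=\mu/(\mu+w)$, and let $B_0$ be the point at distance $1$ from $q(0)$ in the direction of $A_1$. Initially, put weight $\mu$ at $B_0,\dots,B_{t_1-1}$ and weight $1000\mu$ at $C_1,\dots,C_{t_1}$. Add the reflections of these clusters in $H$.

For $t\ge1$ we have
\[
\|B_t-A_t\|^2=0.96+4(h_{t+1}-h_t)^2+4\|q(t+1)-q(t)\|^2\le1,
\]
with equality for $t=1$. For $1\le s<t$, the $e$-coordinates alone give $\|B_t-A_s\|^2\ge1.2$ and $\|B_t-B_s\|^2\ge1.2$. Each $B_t$ with $t\ge1$ is farther than $1$ from $H$. Each $C_t$ is farther than $1.1$ from $H$, from all $B_s$ with $s\ge1$, and from all $A_s,C_s$ with $s\ne t$. The point $B_0$ is within $10^{-5}$ of $A_1$. It does not see $C_1$, by Pythagoras. It does not see $B_1$, because $(B_1-A_1)\cdot(A_1-q(0))=2(0.1h_1-0.12)<0$. Clusters of different controllers, or of opposite reflections, are farther than $1.3$ apart.

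Since $q(0)$ is fresh, none of these clusters moves before time $0$. At that time the cluster at $B_0$ sees weight $w$ at $q(0)$ and moves to $A_1$. Suppose that a cluster of weight $\mu$ is at $A_t$ at time $t$. The cluster at $B_t$ sees only this one, and moves to $A_{t+1}$. The clusters at $A_t$ and $C_t$ both land within $0.01$ of $C_t$, where they merge and stay isolated. The cluster at $A_t$ and its reflection act on $H$ as weight $2\mu$ at $q(t)$, as required.
\end{proof}

We use controllers in three ways.

\emph{Steering.} Suppose a cluster sees weight $D\le10^{-5}\mu$ with mean $\bar x$, and no other cluster is within $1/50$ of it. The center $q=y+D(y-\bar x)/(2\mu)$ sends it exactly to $y$, for any $y$ within $1/500$ of its position. In particular a controller can \emph{hold} it in place.

\emph{Lowering and lifting.} A unit vector is \emph{unused} if it is orthogonal to all subspaces introduced so far. We enlarge $H$ whenever we need one. For unused $e$, we may declare that a \emph{spare} cluster has been waiting at $x+2e$ since time $0$, as this does not change the past. To \emph{lower} it is to steer it to $x$ in steps of length $10^{-3}$. To \emph{lift} a cluster is to do the reverse along another unused vector and abandon it there.

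\emph{Branching.} Steering a spare in an unused direction makes its position fresh. Thus one controller can start another in $O(1)$ steps.

The \emph{cost} of an operation is the weight of its spares plus the number of agents added by Lemma~\ref{lm:control}.

\subsection{Dynamics of a Single Cell}\label{sec:cell}
Let $\cT=\Z_4\times[k]\times\{1,2\}\times\{\pm\}$. Identify this set in any way with a vector space over $\mathbb F_2$. Give each vertex $c$ of the hypercube $\{0,1\}^{\cT}$ the \emph{type} $\sum_{t:c_t=1}t$, written $(\chi_c,m_c,\iota_c,\pm)$. Every vertex has exactly one neighbor of each type, and all types are equally frequent. Let $r=2^{16k}$ be the number of vertices.

Choose unit vectors $y_t$, $t\in\cT$, in the span of $e_8,\dots,e_{d-3}$, with pairwise inner products less than $1/100$ in absolute value. Put $Y^*_c=\sum_t(c_t-\frac12)y_t$. For a generic choice, the segments joining adjacent vertices meet only at common endpoints, and no difference $Y^*_c-Y^*_{c'}$ with $c\neq c'$ lies on a coordinate axis.

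\begin{defi}
A \emph{head} of weight $s\le n$ and size $\lambda$ consists of $r$ isolated clusters, called \emph{cores}, at points $x+\lambda Y_c$ with $\sum_cY_c=0$. We call $x$ its center, $Y$ its shape, and $\theta=s^2\lambda/F$ its time scale.

A \emph{cell} consists of a $d$-dimensional affine space $\cA$ with an orthonormal frame, a cube of side $\ell$ aligned with the frame, and one head for each corner. It has \emph{accuracy} $\delta$, where $n^{-1/20}\le\delta=o(1)$, if the following hold. Extremes are taken over its heads.
\begin{itemize}
\item[(C1)] Each center is within $O(\delta\ell)$ of its corner. Each shape is within a small constant $\delta_0$ of $Y^*$ in the given frame. The cores of a head have weights $(1+O(\delta))s$ and lie within $1/100$ of $\cA$.
\item[(C2)] $\lambda_{\min}\ge\max(W^2,1/\delta)$, \ $(\theta_{\max}/\theta_{\min})^k\lambda_{\max}\le\delta\ell$, \ and \ $\ell\le s_{\min}^2/(W^2s_{\max})$.
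\item[(C3)] No other agent comes within $1.1$ of the \emph{zone} of the cell. To form the zone, take for each edge of the cube the convex hull of the balls of radius $10k\lambda$ about the centers of its two heads, and keep the points within $1/50$ of $\cA$.
\end{itemize}
\end{defi}

At a given corner, let $e_1,\dots,e_d$ now denote the frame vectors signed so as to point into the cube. With $\eta=10^{-3}/d$, put
\[
\alpha_j=e_j+\eta\sum_{l=1}^de_l\quad(j\le6),\qquad a_i=\alpha_{2i-1}+\alpha_{2i}\quad(i\le3),\qquad a=a_1+a_2+a_3 .
\]
We call $a$ the \emph{drift} at the corner. The $2^d$ drifts sum to zero, and
\begin{equation}\label{eq:drift}
a\cdot x\ge6\eta\|x\|\qquad\text{whenever }x\text{ points into the cube.}
\end{equation}

\begin{lemma}\label{lm:cell}
There are constants $\delta_0,r_0>0$, and for each corner a vector $v^\circ\in(\R^d)^r$ with $\sum_cv^\circ_c=0$ and $\|v^\circ\|+r_0\le\eta$, such that the following holds. Take a cell of accuracy $\delta$, a controller within $O(\ell)$ of it, and $\tau$ with
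\[
n^{3/2}\le\tau\le\min(\delta,1/W)\,\theta_{\min}.
\]
For each head choose $v\in(\R^d)^r$ with $\sum_cv_c=0$, within $r_0$ of $v^\circ$ or of $-v^\circ$. Then, at cost $O(W\ell)$, we can run an \emph{episode} of at least $\tau$ steps that displaces each core by
\begin{equation}\label{eq:move}
\frac{\tau F}{s^2}\big(a+v_c+O(\delta)\big)
\end{equation}
and adds $O(W)$ to its weight. Afterwards the cores are isolated and a controller is alive.
\end{lemma}

The rest of this subsection proves the lemma.

\paragraph{The network.}
At each corner choose mutually orthogonal planes $E_\chi\subset\R^d$, $\chi\in\Z_4$, orthogonal to $a_1,a_2,a_3$. Let $v^*_c$ be vector number $\iota_c$ of an orthonormal basis of $E_{\chi_c}$, multiplied by the sign of $c$. Let $b_{c,1},b_{c,2},b_{c,3}$ be unit vectors in $E_{\chi_c+1}$ with sum zero. We will choose small constants $\beta\gg\nu\gg r_0$, in this order, and put $v^\circ=\nu v^*$.

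Each core will receive three \emph{anchors}. These are clusters of weight $w_*=\lceil W(\|a_1\|^2+\beta^2)^{1/2}\rceil$, which arrive at the unit offsets
\[
p_i=0.55\,\hat u_i+0.45\sum_{i'\ne i}\hat u_{i'}+\sqrt{0.2925}\,e_7,\qquad \hat u_i=(e_{2i-1}+e_{2i})/\sqrt2 .
\]
Let $s_c$ and $X_c$ be the total weight and the mean position of the core and its anchors on arrival.

For each core the network has a terminal at $X_c$, three \emph{hubs} $(c,i)$ and six \emph{forks} $(c,j)$. It depends on unknowns $z_{c,i}\in\operatorname{span}(a_1,a_2,a_3)$ and $\kappa^i_{cc'}=\kappa^i_{c'c}\in\R$. These have size at most $\beta/1000$ and satisfy $\sum_iz_{c,i}=0$ and $\sum_i\kappa^i_{cc'}=0$. The edges are as follows.
\begin{itemize}
\item Each hub is joined to its terminal, with conductance $\gamma_c=Ww_*s_c/(s_c+W)$.
\item \emph{Stems} join hub $(c,i)$ to the forks $(c,j)$, $j\in\{2i-1,2i\}$, with conductance $F/(\lambda\rho_{c,j})$. The $\rho_{c,j}\in[1,2]$ are generic constants, the same for all heads.
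\item For adjacent $c,c'$ in a head, \emph{short edges} join hub $(c,i)$ to hub $(c',i)$, with conductance $g^i_{cc'}F/\lambda$. Here $g^i_{cc'}=\beta m_cm_{c'}+\kappa^i_{cc'}$.
\item Along an edge of the cube in direction $l$, \emph{long edges} join each fork $\phi$ of one head to the fork $\pi_l(\phi)$ of the other, with conductance $f_\phi F/\ell$. The permutation $\pi_l$ fixes one fork of each hub, including all $(c,l)$ if $l\le6$, and permutes the other $3r$ forks in one cycle.
\end{itemize}
We want the force from hub $(c,i)$ on its terminal to be about $F\bar u_{c,i}$, where
\[
\bar u_{c,i}=a_i+\beta b_{c,i}+v_c/3+z_{c,i}.
\]
So the long edges at its two forks should supply $\bar u_{c,i}-\sum_{c'\sim c}g^i_{cc'}(Y_{c'}-Y_c)=a_i+O(\beta)$, with $Y$ projected parallel to $\cA$. These vectors sum to $ra$ over a head. Along one edge of the cube, the long edges form a connected bipartite graph on the hubs, and the required $e_l$-components have the same total on both sides. Hence we can solve for the $f_\phi$, as affine functions of the required components, with $f_{(c,j)}=\alpha_j\cdot e_l+O(\beta)$.

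By (F2), the equilibrium force from hub $(c,i)$ on its terminal is
\begin{equation}\label{eq:u}
u_{c,i}=\sum_{c'\ne c}\Gamma^i_{cc'}(X_{c'}-X_c),
\end{equation}
where $\Gamma^i_{cc'}/\gamma_c$ is an absorption probability. The walk goes from a hub to its terminal with probability $1-O(1/\lambda)$, and from a fork to its hub with probability $1-O(\lambda/\ell)$. Therefore
\begin{equation}\label{eq:Gamma}
\Gamma^i_{cc'}=\begin{cases}(g^i_{cc'}+O(\delta))F/\lambda& \text{if $c'\sim c$ in the same head},\\ O(\delta F/\lambda)&\text{for other $c'$ in the same head},\\ O(F/\ell)&\text{for $c'$ in another head}.\end{cases}
\end{equation}
In particular, hubs lie within $O(1)$ of their terminals, and forks within $O(\lambda)$. The forces in the short and long edges are thus the intended ones up to $O(\delta F)$, and $u_{c,i}=F(\bar u_{c,i}+O(\delta))$. If $\beta$ and $\delta_0$ are small, each stem, short edge and long edge has tension within $1\%$ of $\varphi F$. Here $\varphi$ is the constant $\|\alpha_j\|$, $\beta m_cm_{c'}$ or $\alpha_j\cdot e_l$, respectively.

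\paragraph{Tuning the tensions.}
Let the terminals move by $s_c^2\dot X_c=\sum_iu_{c,i}$. Then \eqref{eq:u} gives a linear equation $\dot u=Au$, and $\|A\|=O(1/\theta_{\min})$ by \eqref{eq:Gamma}. Put $R_c=\gamma_c(1+W/(2s_c))$. For every hub, with $\theta$ the time scale of its head, define
\[
\Phi_0=\frac{\|u_{c,i}(0)\|^2-R_c^2}{F^2},\qquad \Phi_j=\frac{\theta^j}{\nu F^2}\,\frac{d^j}{dt^j}\|u_{c,i}\|^2\Big|_{t=0}\quad(1\le j\le k).
\]
We claim that $(z,\kappa)$ can be chosen so that all these numbers vanish.

The part of $A$ that couples different heads has norm $O(\lambda_{\max}/(\ell\theta_{\min}))$. By (C2), it contributes $O(\delta F)$ to $\theta^ju^{(j)}_{c,i}(0)$. Thus \eqref{eq:Gamma} gives
\[
\frac{\theta^j}{F}u^{(j)}_{c,i}(0)=\sum_{c'\sim c}g^i_{cc'}\big((B^{j-1}v)_{c'}-(B^{j-1}v)_c\big)+O(\delta),\qquad (Bv)_c=3\beta\sum_{c'\sim c}m_cm_{c'}(v_{c'}-v_c).
\]
Neighbors whose types differ only in sign cancel in pairs. Hence $(B^jv^*)_c=(-\Omega m_c)^jv^*_c$, where $\Omega=3\beta\sum_{c'\sim c}m_{c'}$ does not depend on $c$. Let $n\to\infty$, and then let $r_0/\nu$ and $\nu$ tend to $0$. Uniformly in the unknowns,
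\[
\Phi_0\to2a_i\cdot z_{c,i}+\|z_{c,i}\|^2,\qquad
\Phi_j\to\pm2\beta\sum_{\substack{c'\sim c\\ \chi_{c'}=\chi_c+1}}\kappa^i_{cc'}(-\Omega m_{c'})^{j-1}\,b_{c,i}\cdot v^*_{c'} .
\]
Call this limit map $\Phi^*$. We check that its derivative $D$ at $0$ is onto.

No unknown occurs in the limit equations of two different cores, so fix $c$. If $(\psi_1,\psi_2,\psi_3)$ annihilates the range of the equations with $j=0$, then $\psi_1a_1=\psi_2a_2=\psi_3a_3$, so $\psi=0$. For $j\ge1$, inverting a Vandermonde matrix separates the $k$ values of $m_{c'}$. For each value, the vectors $v^*_{c'}$ span $E_{\chi_c+1}$. An annihilating $\psi$ therefore satisfies $\psi_1b_{c,1}=\psi_2b_{c,2}=\psi_3b_{c,3}$, and again $\psi=0$.

Restrict $x=(z,\kappa)$ to a subspace on which $D$ is bijective. Take a small ball about $0$ on which $\|x-D^{-1}\Phi^*(x)\|$ is at most half the radius. For small $\nu$ and $r_0/\nu$ and large $n$, the continuous map $x\mapsto x-D^{-1}\Phi(x)$ sends the ball into itself. Brouwer's theorem proves the claim. Since $\tau\|A\|=O(1/W)$ and $W^k\ge n^2$, Taylor's formula now yields
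\begin{equation}\label{eq:tuned}
\|u_{c,i}(t)\|=R_c+O(Fn^{-2})\qquad(0\le t\le3\tau).
\end{equation}

\paragraph{Ropes.}
We realize the network with clusters of weight $\Theta(W)$, called \emph{atoms}. Hubs and forks have weight $W$. Each stem, short edge and long edge becomes a \emph{rope}: a path of atoms whose weights alternate between $W$ and $w=\lceil\varphi W/0.85\rceil$. Each atom of weight $w$ adds $2/(Ww)$ to the resistance.

To adjust the resistance, take distinct primes $P_1,\dots,P_k\in[w,1.01w]$. Near one end of the rope, use $x_j<P_j$ atoms of weight $P_j$ in place of $w$. By the Chinese remainder theorem, $\sum_jx_j/P_j$ can be any multiple of $1/\prod_jP_j=O(n^{-2})$ modulo $1$. The number of atoms of weight $w$ then fixes the integer part. So every conductance is realized with relative error $O(n^{-2})$, using $O(W)$ exceptional atoms. By (F2), \eqref{eq:tuned} remains true. In equilibrium each rope is straight, and its gaps lie in $[0.82,0.88]$.

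\paragraph{Separation of the ropes.}
We claim that, in equilibrium,
\begin{equation}\label{eq:sep}
\begin{gathered}\text{non-consecutive atoms are more than $1.1$ apart, and}\\ \text{atoms other than hubs are more than $1.1$ from the terminals.}\end{gathered}
\end{equation}
Scale a head by $1/\lambda$, and let $n\to\infty$ and $\beta,\delta_0\to0$. The network tends to the segments $[Y^*_c,Y^*_{c'}]$, the stems $[Y^*_c,Y^*_c+\rho_{c,j}\alpha_j]$, and rays from the forks in the directions $e_l$. For $x>0$ and any real $x'$,
\begin{equation}\label{eq:generic}
(Y^*_c+x\alpha_j)-(Y^*_{c'}+x'\alpha_{j'})\in\R e_l\quad\Longrightarrow\quad x=x',\ j=j',\ c=c'.
\end{equation}
Indeed, the last three coordinates give $x=x'$, the first six then give $j=j'$, and the choice of $Y^*$ gives $c=c'$. So stems meet stems and rays only at common endpoints. The last three coordinates vanish on the segments, and on a stem they vanish only at its start. On a ray, at least two of them equal $\eta\rho_{c,j}$ throughout. This rules out all other intersections.

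Next consider two long edges along the same edge of the cube, starting at forks $\phi$ and $\phi'$. Their transversal offset interpolates between approximately $\lambda\Delta$ and $\lambda'\Delta'$, where $\Delta,\Delta'\ne0$ are the offsets of the limiting rays. They stay $\Omega(\lambda_{\min})$ apart unless $\Delta$ and $\Delta'$ have opposite directions. If $\pi_l$ fixes both forks, then $\Delta=\Delta'$. Otherwise one of them, say $\phi$, is not in $\{\pi_l(\phi),\pi_l(\phi')\}$. Varying $\rho_\phi$ then leaves $\Delta'$ fixed and turns $\Delta$, by \eqref{eq:generic}. So generic $\rho$ avoids opposite directions. Long edges along different edges of the cube can approach each other only at a common head, where they diverge like the rays.

These separations persist for small $\beta$ and $\delta_0$. It remains to look at the common endpoints at unit scale. The directions of two ropes leaving one hub or fork have inner product at most $0.02$, so their atoms are more than $1.1$ apart. Hub $(c,i)$ is within $0.01$ of $X_c+\hat u_i$, and its ropes leave in directions close to $e_{2i-1}$, $e_{2i}$ and the $\pm y_t$. They therefore stay more than $1.1$ from $X_c$ and from the ropes of the other two hubs. This includes the three parallel short ropes between two cores, whose offsets are close to $\hat u_1,\hat u_2,\hat u_3$ at both ends. This proves \eqref{eq:sep}. The argument also applies after the terminals have moved by $o(\lambda)$.

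\paragraph{Assembly.}
Build each rope by lowering its atoms to their equilibrium positions one after another, holding the two current ends. A released atom has both neighbors in place, so it does not move. Then lower the hubs and forks, and release everything except the hubs. This uses $O(1)$ controllers for $O(\ell)$ steps. Below we need only that all atoms are within $O(n^{-3})$ of equilibrium.

Now lower the anchors so that they all reach their offsets $p_i$ at the same time, which we call time $0$. They see their core only on arrival. Since $\|p_i-\hat u_i\|^2=0.9$ and $\|p_i-\hat u_{i'}\|^2=1.1$ for $i'\neq i$, each anchor then sees exactly its core, the anchors of that core, and its own hub. Together with the ropes, this is the \emph{intended graph}.

Hold the hubs for one more step. In this step, shift one hub, in a head with $\theta=\theta_{\min}$, by $n^{-10}$ in an unused direction $e$. Call it the \emph{marked} hub. Then let all controllers die.

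\paragraph{The slow phase.}
We show by induction that the intended graph persists up to time $3\tau$. Let $h_{c,i}(t)$ be the position of a hub, and let $X_c(t)$ be the mean of a core and its anchors. While the graph persists, the core moves to $X_c(t)$ and anchor $i$ moves to
\begin{equation}\label{eq:anchor}
X_c(t)+\frac{W}{s_c+W}\big(h_{c,i}(t)-X_c(t)\big).
\end{equation}
Consequently,
\begin{equation}\label{eq:X}
s_c^2\big(X_c(t+1)-X_c(t)\big)=\sum_i\gamma_c\big(h_{c,i}(t)-X_c(t)\big).
\end{equation}
All steps taken at time $1$ are $O(V)$, where $V=F/s_{\min}^2$. By (F1), so are all later steps. By \eqref{eq:anchor}, an anchor pulls on its hub with force $\gamma_c(X_c(t)-h_{c,i}(t))+O(FV)$. Thus, in the network with terminals $X_c(t)$, the net force on each atom is $O(FV)$. By (C2), the total over all atoms is $O(FV\ell)=O(F/s_{\max})$.

By (F2), the atoms are then within $O(\ell/s_{\max})=o(1)$ of equilibrium, and the forces in \eqref{eq:X} are within $O(F/s_{\max})$ of their equilibrium values $U(t)$. Hence
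\[
U(t+1)=U(t)+A\big(U(t)+O(F/s_{\max})\big).
\]
On the other hand, $u(t+1)=u(t)+Au(t)+O(F/\theta_{\min}^2)$. Since $t\|A\|=o(1)$ and $\theta_{\min}\ge n^{3/2}$, Gronwall's inequality gives $U(t)=u(t)+O(F/s_{\max})$. So, by \eqref{eq:tuned},
\[
\|h_{c,i}(t)-X_c(t)\|=1+\frac{W}{2s_c}+O(1/s_{\max}).
\]
Note that $V=O(1/s_{\max})$. At time $t+1$, the hub is therefore at distance
\begin{itemize}
\item $1+(\frac12+o(1))W/s_c$ from the core,
\item $1-(\frac12+o(1))W/s_c$ from its own anchor, and
\item at least $1+0.4W/s_c$ from the other two anchors, whose offsets \eqref{eq:anchor} are nearly orthogonal to its own.
\end{itemize}
Together with \eqref{eq:sep} and (C3), this completes the induction. Throughout, $X_c$ has velocity $(F/s^2)(a+v_c+O(\delta))$.

\paragraph{Ending the episode.}
We need a fresh point at which to start a controller. Up to errors $O(1/s_{\max})$, the marked hub follows a curve with velocity $(F/s^2)(a+v_c+o(1))$. Its advance in $\delta\tau$ steps is much larger than these errors. So at some time $t\in[\tau,(1+\delta)\tau]$ its inner product with $a$ exceeds all its earlier values in the episode.

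Its position $h(t)$ is fresh. Indeed, $h(t)$ has a positive $e$-coordinate, so an earlier occupant would be another agent of the network at a time $t'\in[1,t)$. At time $t'$ that agent would be at offset $h(t)-h(t')$ from the marked hub. This offset has length between $1/2$ and $o(\lambda)$, and its direction is close to that of $a$. But the offset from a hub to any other agent within $o(\lambda)$ is nearly orthogonal to at least two of $e_1,\dots,e_6$, and $a$ is not.

Start a controller at $h(t)$. Its birth changes two steps of the hub by $O(V)$, which leaves the estimates above valid. It branches, and within $O(\ell)=o(\delta\tau)$ steps the controllers seize all hubs and forks, and the rope atoms next to them, simultaneously. Lift the hubs and forks. The anchors lose sight of their hubs at once and merge with their cores. Then remove each rope atom by atom, holding its current ends. By (F1), the atoms in between stay within $o(1)$ of their places.

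The arrival of the anchors shifted each core by $O(W/s)$, which is within the error in \eqref{eq:move}. This proves Lemma~\ref{lm:cell}.\qed

\subsection{Reusing the Ropes}\label{sec:reuse}
We now reduce the cost of an episode far below the length of its ropes.

Let $H_1$ be $\R^d$ together with two storage directions for each of the $O(1)$ ropes of the network. Write $H=H_+\oplus H_-$, where $H_+$ contains $H_1$ and all unused directions. Whatever we place or do outside $H_+$ is accompanied, at the same time, by its reflection in $H_+$. By symmetry, agents in $H_+$ stay in $H_+$.

\begin{defi}
Let $\rho_1=10^{-4}$. A \emph{program} is a sequence $(q(t),\varrho(t))\in H_1\times[-\rho_1^2,\rho_1^2]$, $0\le t\le K^2$, with $\|q(t)\|=O(L)$ and increments at most $K^{-7/4}$. It is \emph{off} when $\varrho(t)=-\rho_1^2$.
\end{defi}

\begin{lemma}\label{lm:track}
Fix a list of at most $K^d$ programs. We can add isolated clusters of total weight $o(n)$, all farther than $1.3$ from $H_1$, so that the following hold.
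\begin{enumerate}
\item A controller near $q(0)$ can start a \emph{run} of any listed program that is not running. At step $t$ of the run, each agent $x\in H_+$ with $\|x-\tilde q(t)\|^2\le\tilde\varrho(t)$ counts $2\mu_1$ extra neighbors at $\tilde q(t)$, where $(\tilde q,\tilde\varrho)=(q,\varrho)+O(K^{-3/4})$. We assume that these agents have total weight $O(W)$.
\item If the program is always off, a controller can be born within distance $2$ of $q(t)$ at any step $t$.
\item Any $N\le n$ runs cost $O(W^2N)+o(n)$, provided that we may pause for repairs after every $L$ runs or sooner.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The track.} Let $\pi_1,\dots,\pi_K$ be probabilities proportional to $\omega^i$, with mean $(K+3)/2$. At $\omega=1$ the mean is $(K+1)/2$, and its derivative in $\log\omega$ is the variance. So $\omega=1+O(K^{-2})$. Put
\[
\psi(j)=\sum_i\pi_i\min(|i-j|,2K).
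\]
Then $\psi(1)=\psi(K+2)=(K+1)/2$, $\psi(2)=(K-1)/2+2\pi_1$ and $\psi(K+1)=(K-1)/2$. The function is convex on $[1,K+2]$ and monotone on each side of this interval. Hence
\begin{equation}\label{eq:window}
\psi(j)\le\tfrac K2-\tfrac13\quad\text{for }2\le j\le K+1,\qquad \psi(j)\ge\tfrac K2+\tfrac12\quad\text{otherwise}.
\end{equation}

Give each program its own orthonormal vectors $g,e'_j,f_j$ in $H_-$. Extend the program as a constant beyond time $K^2$, and set
\[
\zeta_j=\frac{\rho_1}{\sqrt{2K}}\sum_{i=j}^{j+2K-1}e'_i,\qquad \bar\zeta_t=\sum_i\pi_i\zeta_{t+i},\qquad
Q_j=q(j)+\sqrt{1-\varrho(j)-\sigma^2}\;g+\zeta_j .
\]
Here $\sigma=\|\bar\zeta_t\|\le\rho_1$ does not depend on $t$. Let $h^2=1-\sigma^2+\rho_1^2/2$ and $M=\lceil n/K^{2d}\rceil$. For $1\le j\le K^2+K$, place two \emph{posts} of weight $\lceil M\omega^j\rceil=\Theta(M)$ at $Q_j\pm hf_j$. For $j=K^2+K+1$, place one \emph{sink} of weight $K^2M$ at $Q_j+hf_j$. These clusters are about $\sqrt2$ or more from each other and from $H_+$. We will keep them within $K^{-2}$ of these home positions.

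\emph{A run.} Let $y(t)=\sum_i\pi_iQ_{t+i}$. Since $\|\bar\zeta_t-\zeta_j\|^2=\sigma^2-\rho_1^2+\rho_1^2\psi(j-t)/K$, we have
\[
\|y(t)-(Q_j\pm hf_j)\|^2=1+\frac{\rho_1^2}{K}\Big(\psi(j-t)-\frac K2\Big)+\xi_{t,j},
\]
where $\xi_{t,j}\ge0$, and $\xi_{t,j}=O(K^{-3/2})$ for $2\le j-t\le K+1$. By \eqref{eq:window}, a cluster within $O(K^{-2})$ of $y(t)$ sees exactly the posts with $2\le j-t\le K+1$. For $t<K^2$, their weighted mean is $y(t+1)+O(K^{-2})$.

Lower a \emph{runner} of weight $\mu_1$ to $y(0)$. It sees nothing before it arrives, because its height is at least $10^{-3}=10\rho_1$. It then follows $y(t)$ within $O(K^{-2})$, since light agents and controllers shift its next position by only $O(W/M)$. Its squared distance from $H_+$ is $1-\varrho(t)+O(K^{-3/4})$. The runner and its reflection thus give the first assertion. At step $K^2$ the runner sees the sink, lands within $O(1/K)$ of it, and merges with it.

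If the program is always off, add $n^{-10}$ times an unused vector to the starting point. The runner keeps a positive coordinate in that direction, and it sees different posts at different steps. Its positions are therefore fresh, which gives the second assertion.

\emph{Wear.} A run moves each post and sink by $O(KW/M)$. We make a round of repairs whenever about $M/K^5$ runs have accumulated, after waiting for all runs to end. Between rounds each post and sink moves at most $K^{-3}$. There are $O(K^{2d+5})$ rounds.

Each run moves the sink by about $\mu_1$ divided by its weight, in a direction close to $-f_j$. To repair it, lower single agents to distance exactly $1$ from it, in the direction opposite to its error. They see only the sink and merge with it. Stop when the error is at most the reciprocal of its weight. This needs $O(W)$ agents per run, and costs $O(W^2)$ per run.

\emph{Repairing a post.} Here we use Lemma~\ref{lm:cell}. Let $P$ be the home of the post, and let $H_0$ be the span of $H_1$ and the vectors of its program. Choose a new direction $g'\in H_+$ for this post. For each of the $O(K^2)$ vectors $e$ of an orthonormal coordinate basis of $H_0$, and each sign, let $V_{e,\pm}$ be spanned by $(e\pm3g')/\sqrt{10}$ and $d-1$ new directions of $H_+$. Give this space a generic frame.

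In $P+V_{e,\pm}$, place at time $0$ a $3\times\dots\times3$ grid of heads with spacing $n^{1/5}$, size $n^{1/10}$, shape $Y^*$, and the weight of the post. Position the grid so that the post is one core of the central head. The total weight of all tracks and grids is $O(K^{d+4}M)=o(n)$.

The $2^d$ cubes of a grid are cells of accuracy $n^{-1/20}$. To check (C3), note that all the added cores have large components in the new directions of their own grid. The reflected affine space is at distance at least $1.9$, since one of the coordinates along $g$ and $f_j$ is constant on $P+V_{e,\pm}$. Spares are at distance about $2$. Every remaining agent is at least $1.3$ from $P$, and has $o(1)$ components along $g'$ and the new directions. Its distance from $P+V_{e,\pm}$ is thus at least $1.3\sqrt{0.9}-o(1)>1.2$.

Suppose we want to move the post by $x\in V_{e,\pm}$, where $\|x\|=o(1)$. Use the cube into which $x$ points, and take $\tau F/s^2$ to be a small constant multiple of $\|x\|$. By \eqref{eq:drift} and \eqref{eq:move}, the remaining displacement within $V_{e,\pm}$ shrinks by a constant factor. After $O(\log n)$ episodes of geometrically decreasing length, the post has moved by $x+O(n^{-1/20})$. Combining the two signs moves it along $e$. Doing this for every $e$ removes the $H_0$-component of its error.

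All rounds together take at most $K^{4d}\le n^{1/100}$ episodes. They cost $o(n)$, their accumulated errors are $O(n^{-1/25})=o(K^{-3})$, and they change weights by a relative amount $o(n^{-1/2})$. Each grid core moves $O(n^{1/100})$ in total, so (C1)--(C3) remain true.

Finally, consider the components of the posts orthogonal to $H_0$. A runner's component exceeds the largest of these by $O(W/M)$ at most. So the largest grows by $O(W^2/M^2)$ per step of a run, and by $O(nK^2W^2/M^2)=o(K^{-3})$ over all runs. Hence the posts do stay within $K^{-2}$ of home.
\end{proof}

A runner whose program is off sees no agent of $H_+$. We disregard such runners in (C3) for cells in $\R^d$. Let $\cB$ be the ball of radius $dL$ about the origin of $\R^d$.

\begin{lemma}\label{lm:cheap}
Consider cells with $\cA=\R^d$ that lie in $\cB$, have $\ell\le L$ and $\lambda_{\min}\ge L^{0.9}$, and have their cores within $L^{-2}$ of $\R^d$. Any $N\le nL^{-0.6}$ episodes in such cells can be run at total cost $O(NW^2L^{0.6})+o(n)$. Each episode starts and ends with a controller at the origin.
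\end{lemma}

\begin{proof}
\emph{Signals.} For each pair of points of $\Z^d\cap\cB$, list $L$ copies of a program that is always off, goes from the first point to the second within $K^2/4$ steps, and stays there. By chaining $O(1)$ such runs, a controller in $\cB$ can make another appear at any place in $\cB$, at any time between $K^2$ and $10K^2$ steps later. We call this a \emph{signal}. It costs $O(W^2)$.

\emph{Laying a rope approximately.} Let $Z=\lceil L^{0.6}\rceil$. The \emph{trunk} of a rope is what remains after omitting about $Z$ atoms at each end. It contains no exceptional atom, and we let it begin and end with weight $W$. Its weights are the same in every cell, and its equilibrium positions are equally spaced. For each rope, keep a stock of $O(L)$ trunk atoms at the points $5o+3mo'$, $m\ge1$, where $o,o'$ are its storage directions.

A program \emph{grips} an atom if $\varrho=\rho_1^2$ and its center is within $\rho_1/100$ of the atom's nominal position. Three simultaneous programs lay a trunk as follows. The first fetches the first atom and keeps gripping it. The other two take turns. One grips the current last atom while the other fetches the next, and then the former releases its atom. To fetch an atom, a program travels to it while off, grips it, and carries it through $10o+3mo'$ and $10o+x$ to its place $x$. The radius changes only while the center rests at the atom's nominal position. The total path length is $O(L^2)$, so this takes fewer than $K^2/4$ steps.

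All atoms stay within $\rho_1/4$ of their nominal positions. Indeed, a gripped atom lands within $\rho_1/100$ of the center, because $\mu_1$ is large. Any other atom is either isolated or interior to the part already laid. Its nominal position is the weighted mean of the nominal positions it sees, so averaging preserves the bound. This is true whether or not it sees the runners of a program whose radius is changing.

For the rest of the run, grip the two ends with centers chosen so that the nominal trunk is in equilibrium. The associated random walk is absorbed at the ends in expected time $O(L^2)$. So from step $K^2/2$ on, all deviations are $O(K^{-3/4})$.

List these programs and their time reversals for every rope, every number of atoms, and every pair of endpoints in $L^{-2}\Z^d\cap\cB$ giving gaps in $[0.8,0.9]$. The whole list has $O(L^{6d+1})\le K^d$ entries. We can thus lay all trunks at once, each atom within $O(L^{-2})$ of the position required in Section~\ref{sec:cell}.

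\emph{Removing the error.} The errors $\varepsilon_i(t)$ of the interior atoms of a trunk satisfy $\varepsilon(t+1)=P\varepsilon(t)+{}$(boundary terms). Here $P$ describes a lazy unbiased walk killed at the ends. It is self-adjoint for the weights $w_iD_i$, which are comparable to each other, and its spectrum is bounded away from $-1$. For vectors that vanish at every $\lceil\sqrt L\rceil$-th atom, the Rayleigh quotient of $I-P$ is at least $c_1/L$, for a constant $c_1>0$. So only $O(\sqrt L)$ eigenvalues of $P$ exceed $1-c_1/L$. Let $\Pi$ be the projection onto their eigenspaces.

Among the columns of $\Pi$, choose a basis of maximal volume, as in \cite{GT}, with index set $I$. By Cramer's rule, column $i$ is a combination of the columns $j\in I$ with coefficients $|c_{ij}|\le1$. Let $t_1=\lceil L\log^2n\rceil$. Using $|I|=O(\sqrt L)$ signals, add the displacement $-\sum_ic_{ij}\varepsilon_i=O(1/L)$ to each atom $j\in I$, at the moment when $t_1$ steps of the run remain. This makes $\Pi\varepsilon=0$, and so $P^{t_1}\varepsilon=O(n^{-3})$.

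Now take an atom at least $Z$ places from both ends of the trunk. By Azuma's inequality, the boundary terms of these $t_1$ steps contribute $O(\exp(-Z^2/(2t_1)))$ to its error. So at the end of the run all such atoms have error $O(n^{-3})$.

At that moment, controllers delivered by signals seize the two ends of the trunk and the two atoms $Z$ places from them. They put the latter at their exact positions and work outwards: seize the next atom, put it at its exact position, and release the previous one. By (F1), the errors in between stay $O(n^{-3})$. The rest of the network is then lowered as in Section~\ref{sec:cell}. This takes $O(Z)$ steps, and the slow phase proceeds as before.

\emph{Returning the ropes.} The controller born on the marked hub uses signals to reach all the rope ends. The delay is $O(K^2)=o(\delta\tau)$. Controllers remove everything except the trunks, in $O(Z)$ steps. Each trunk is within $o(1)$ of a listed nominal trunk. They start the corresponding reversed programs, which grip both ends from their first step and return the atoms to stock. A last signal brings a controller to the origin after these runs end.

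The episode uses $O(\sqrt L)$ runs, $O(Z)$ spare atoms, and $O(Z)$ controller steps. Lemma~\ref{lm:track} gives the stated cost.
\end{proof}

\subsection{Dynamics with Many Cells}\label{sec:many}
We now prove Theorem~\ref{thm}. A lattice of light heads will take up most of the time. A bounded number of heavy heads, at increasing distances, will keep the lattice from contracting.

\paragraph{The heads.}
Put
\[
s=\lceil n/G^{d+1}\rceil,\qquad S=\lceil n/W\rceil,\qquad \Lambda=W^{1/(4k)},\qquad \ell_0=G^{1000d},\qquad \lambda_0=\ell_0/G^3,
\]
and, for $j\ge1$,
\[
\lambda_j=\Lambda^{2(j-1)}\lambda_0s^2/S^2,\qquad \ell_j=\max\big(\Lambda^{j-1}G^4\ell_0,\ W^2\lambda_j\big).
\]
Let $J=O(1)$ be the first index with $\lambda_J\ge n/W^{25}$. All sizes are at least $\lambda_1\ge L^{0.9}$. Whenever the first term attains the maximum, we have $\Lambda^{j-1}\le G^{2d+9}$ and so $\ell_j\le L$. Thus
\begin{equation}\label{eq:dich}
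\text{for every $j$, either $\ell_j\le L$ or $\ell_j=W^2\lambda_j$.}
\end{equation}

Choose a rotation $Q$ close to the identity such that, for some $c_2>0$, every $z\in\Z^d\setminus\{0\}$ is at distance at least $c_2/\|z\|$ from all the lines $\R Q^{\pm1}e_l$. It exists because the rotations that fail at $z$ have measure $O((c_2/\|z\|^2)^{d-1})$, which is summable. Let $Q_j=Q$ for odd $j$, and $Q_j=I$ for even $j$.

The heads of \emph{level} $0$ have weight $s$, size $\lambda_0$, and homes $\ell_0z$ for $z\in\{0,\dots,G\}^d$. The heads of level $j\in[J]$ have weight $S$, size $\lambda_j$, and homes $\ell_jQ_jz$ for $z\in\{-1,0,1\}^d\setminus\{0\}$. All start at home with shape $Y^*$. Their total weight is $o(n)$. Their time scales satisfy $\theta_1=\theta_0$ and $\theta_{j+1}=\Lambda^2\theta_j$ for $j\ge1$.

\paragraph{The cells.}
The cells of level $0$ are the $G^d$ cubes of the lattice. For them we take $\delta=1/G$ and $\tau_0=\theta_0/G$. A cell of level $j\ge1$ is one of the $2^d$ cubes of side $\ell_j$ and frame $Q_j$ that have a corner at the origin. At that corner we use any one head of level $j-1$, called the \emph{inner} head. For these cells we take $\delta=1/\Lambda$ and $\tau_j=\theta_{j-1}/W$.

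We will maintain the following invariants. Each head of level $j$ has its center within $2\lambda_j$ of home and has shape $Y^*+o(1)$. Each core has its initial weight up to a factor $1+O(1/G)$, and lies within $L^{-2}$ of $\R^d$.

These invariants give (C1), because $\ell_{j+1}\ge\Lambda\ell_j$ and $\ell_1=G^4\ell_0$. Condition (C2) follows from \eqref{eq:small}, from $\Lambda^{2k}=W^{1/2}$, and from $\ell_J\le n/W^{22}$. In (C3), only the edges at an inner head need attention. At level $1$, these edges deviate from rays in the directions $\pm Qe_l$ by $O(\ell_0/G^2)$ while they cross the lattice. The other heads of level $0$ are $\Omega(\ell_0/G)$ away from those rays, by the choice of $Q$. At level $j\ge2$, the corresponding distances are $o(\ell_{j-1})$ and $\Omega(\ell_{j-1})$.

\paragraph{The schedule.}
The first controller is born at time $0$, when every position is fresh. Call a head of level $j$ \emph{astray} if its center is farther than $\lambda_j$ from home. We repeat the following rule.
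\begin{itemize}
\item If some head is astray, take one of the highest level $j$. Run an episode of level $j+1$ with this inner head, in the cube into which the vector from its center to its home points.
\item Otherwise, run a \emph{sweep}: one episode in each cell of level $0$, one after another.
\end{itemize}
Let $\Sigma_j$ be the sum of the durations $\tau_j$ of the episodes of level $j$ so far. We stop after the first sweep that brings $\Sigma_0$ to $n^3G^{1/2}$ or more. One sweep adds $o(n^3)$ to $\Sigma_0$.

An episode or a sweep moves a head of level $j$ by $o(\lambda_j)$, and a head that is astray is moved only towards home. So the centers stay within $2\lambda_j$ of home.

To control a shape, let $\varepsilon$ be the projection of $Y-Y^*$ to $(\R^d)^r$. Choose $v=\pm v^\circ-r_0\varepsilon/\|\varepsilon\|$, with the sign for which $\pm v^\circ\cdot\varepsilon\le0$ (and $v=v^\circ$ if $\varepsilon=0$). By \eqref{eq:move}, the shape changes by an $o(1)$ multiple of $v+o(1)$. Since $v\cdot\varepsilon\le-r_0\|\varepsilon\|$, it stays $Y^*+o(1)$.

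\paragraph{Time spent at each level.}
For the heads of level $j$, define
\[
\Psi_j=\sum(\text{initial core weight})^2\cdot(\text{distance of the center from home}).
\]
Initially $\Psi_j=0$. By \eqref{eq:drift} and \eqref{eq:move}, an episode of level $j+1$ decreases $\Psi_j$ by at least $\eta F\tau_{j+1}$, and increases $\Psi_{j+1}$ by $O(F\tau_{j+1})$.

In a sweep, an interior head of the lattice plays each of the $2^d$ corners once. Its drifts cancel, so it adds only $O(F\tau_0/G)$ to $\Psi_0$. Each of the $O(G^{d-1})$ boundary heads adds $O(F\tau_0)$. A sweep thus increases $\Psi_0$ by $O(G^{d-1}F\tau_0)$, while it increases $\Sigma_0$ by $G^d\tau_0$. This is the source of the gain.

Since $\Psi_j\ge0$, we obtain $\Sigma_1=O(\Sigma_0/G)$ and $\Sigma_{j+1}=O(\Sigma_j)$. Therefore
\begin{equation}\label{eq:levels}
\Sigma_j=O(n^3G^{-1/2})=O(n^3W^{-50})\qquad(1\le j\le J).
\end{equation}
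In particular $\Psi_J=O(n^3W^{-48})$, whereas $S^2\lambda_J\ge n^3W^{-27}$. So no head of level $J$ is ever astray, and the rule can always be applied. By \eqref{eq:levels}, only finitely many episodes separate two sweeps, so the stopping point is reached.

\paragraph{The number of agents.}
Every episode has $\tau\ge\theta_0/G=S^2\lambda_1/(FG)\ge n^2L^{0.9}/G^{3/2}$. The number of episodes in the schedule is therefore
\[
N=O(nG^2L^{-0.9}).
\]
Each core gains weight $O(WN)=o(s/G)$. By (F1), the largest distance of a core from $\R^d$ grows by $O(n^{-3})$ per episode. This verifies the remaining invariants.

At the levels with $\ell_j\le L$ we use Lemma~\ref{lm:cheap}. The total cost is $O(NW^2L^{0.6})+o(n)=o(n)$. At any other level, $\ell_j=W^2\lambda_j$ by \eqref{eq:dich}, and $\tau_j\ge n^2\lambda_j/W^6$. By Lemma~\ref{lm:cell} and \eqref{eq:levels}, such a level costs
\[
O\Big(\frac{\Sigma_j}{\tau_j}\,W\ell_j\Big)=O(nW^{-41}),
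\]
including the return of a controller to the origin after each episode.

Lemma~\ref{lm:control} now gives an ordinary Hegselmann-Krause system with $o(n)$ agents that is still moving after $n^3G^{1/2}\ge n^{3+100/k}$ steps. Adding distant isolated agents brings their number to $n$. This proves Theorem~\ref{thm} with $c=100/k$.\qed

\section{Conclusion and Suggestions for Further Studies}\label{sec:conclusion}
The cubic bound for scalar opinions does not extend to arbitrary dimension. Together with \cite{Mar}, Theorem~\ref{thm} places the worst-case termination time between $n^{3+c}$ and $O(n^4)$. Our $c$ is very small, and the true exponent remains unknown.

The heads of the schedule move essentially in the fixed dimension $d$, but the controllers and tracks need a dimension that grows with $n$. We do not know whether $T_p(n)$ is super-cubic for some fixed $p$. The construction also uses distances exactly equal to the confidence bound, and we do not know whether a super-cubic time survives an inverse-polynomial perturbation of the initial profile.

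\end{document}
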